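\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Aff}{\operatorname{Aff}}

\title{Closed saddle connections on the dodecahedron and chords of a hexagon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove by hand the theorem of Athreya, Aulicino and Hooper that the closed
saddle connections on the regular dodecahedron fall into $31$ classes under the
affine automorphisms of its unfolding. Their proof builds an orbit of $2106$
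translation surfaces by computer and then searches it. We show that this orbit
is the set of all quintuples of involutions in $A_5$ whose product has order
three, taken up to automorphisms of $A_5$. The classes can then be counted
directly. We find $31=24+3+4$, where $24$ is the number of ordered pairs of
chords of a regular hexagon up to symmetry.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In this paper, we count the geodesics on the surface $D$ of the regular
dodecahedron that leave a vertex and return to it without meeting a vertex on
the way. Such a geodesic is called a \emph{closed saddle connection}. It is
allowed to cross itself, and we regard it as unoriented.

Geodesics on polyhedra were studied by St\"ackel and Rodenberg early in the
twentieth century; see Randecker's appendix to \cite{AAH}. In 1936, Fox and
Kershner \cite{FK} turned them into straight lines on a translation surface, the
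\emph{unfolding}. The unfolding $\tilde D$ of the dodecahedron is its smallest
cover, branched over the vertices, on which parallel transport is trivial.

The question of returning to a vertex is more recent. Davis, Dods, Traub and
Yang \cite{DDTY} showed that the tetrahedron and the cube have no closed saddle
connections, and Fuchs \cite{Fuchs} did the same for the octahedron and the
icosahedron. Troubetzkoy \cite{Tro} has given a short proof for all four solids.
The dodecahedron does have closed saddle connections, as Fuchs suspected and
Athreya and Aulicino \cite{AA} proved.

Athreya, Aulicino and Hooper \cite{AAH} then classified them. Let
$\Aff_\pm(\tilde D)$ be the group of affine automorphisms of $\tilde D$,
including those that reverse orientation. Two saddle connections on $D$ are
\emph{unfolding-symmetric} if an element of this group takes a lift of one to a
lift of the other.

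\begin{theorem}[{\cite[Theorem 1.1]{AAH}}]\label{thm:main}
The closed saddle connections on the dodecahedron form exactly $31$
unfolding-symmetry classes.
\end{theorem}

The proof in \cite{AAH} has a machine apply the Veech group of the double
pentagon to $\tilde D$ and compare the resulting surfaces, each made of $120$
pentagons. This yields $2106$ surfaces. They are sorted into $211$ families, and
a second program tests each family. We know of no earlier proof that avoids a
computer.

Our proof replaces the enumeration by a description of the orbit. Let
$G\cong A_5$ be the rotation group of $D$, write $|g|$ for the order of $g\in G$,
and put
\[
X=\bigl\{(a_1,\dots,a_5)\in G^5:\ |a_i|=2\text{ for all }i,\quad
|a_1a_2a_3a_4a_5|=3\bigr\}.
\]
The \emph{Hurwitz move} $\sigma_i$ replaces $(a_i,a_{i+1})$ by
$(a_{i+1},\,a_{i+1}a_ia_{i+1})$. We use four permutations of $X$:
\begin{itemize}
\item $A=\sigma_1\sigma_3$ and $B=\sigma_2\sigma_4$;
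\item $W$, which reverses the order of the entries;
\item $J$, which inverts every partial product $a_1\cdots a_i$. Equivalently, it
conjugates each $a_i$ by $a_1\cdots a_{i-1}$.
\end{itemize}
They commute with the action of $\Aut(G)$ on the entries.

\begin{theorem}\label{thm:transitive}
The group generated by $A$, $B$, $J$ and $W$ acts transitively on $X/\Aut(G)$.
\end{theorem}

The unfolding is described by an element of $X$, and the four moves are induced
by affine maps. A closed saddle connection corresponds to a quintuple in which
$a_1a_2$ is a power of $a_1a_2a_3a_4a_5$. Theorem~\ref{thm:transitive} says that
every such quintuple occurs, and so Theorem~\ref{thm:main} becomes a short count.
The main reason for transitivity is that the element orders $1,2,3,5$ of $A_5$
are pairwise coprime. Whenever $|a_1a_2|\ne|a_3a_4|$, suitable powers of $A$
perform $\sigma_1$ and $\sigma_3$ separately.

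Several ingredients come from earlier work. The reduction to double cosets and
to one long horizontal saddle connection follows \cite{AAH}, and rests on ideas
of Veech \cite{Veech}. The role of the rotation group as a deck group appears in
\cite{AAH,Aul}. Schmith\"usen \cite{Sch} and Finster \cite{Fin} compute Veech
groups of covers through the action on the fundamental group. Hubert and
Leli\`evre \cite[\S5.2]{HL} use coprimality to twist two cylinders independently
on square-tiled surfaces. Reducing a factorization to one that begins with an
equal pair is a standard strategy for the full braid group; see Lewis and Reiner
\cite{LR}. Our model of $A_5$ is Sylvester's system of duads and synthemes.

We prove everything that we need, except for textbook facts about $A_5$ and
braids and the affine equivalence of the double pentagon with the golden L. We
do not reproduce the tables of explicit trajectories in \cite{AAH}.

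\subsubsection*{Organization}
In \S\ref{sect:unfolding}, we translate the problem into one about $X$. In
\S\ref{sect:hexagon}, we draw the involutions of $G$ as chords of a hexagon. We
prove Theorem~\ref{thm:transitive} in \S\ref{sect:orbit} and
Theorem~\ref{thm:main} in \S\ref{sect:count}.

\section{The unfolding and its monodromy}\label{sect:unfolding}

In this section, we present $\tilde D$ as a regular cover of a flat sphere
(\S\ref{sect:cover}), describe the affine automorphisms of that sphere
(\S\ref{sect:L}), and read off the closed saddle connections from the monodromy
(\S\ref{sect:monodromy}).

\subsection{The unfolding as a regular cover}\label{sect:cover}

The cone angle at a vertex of $D$ is $9\pi/5$, and rotation by this angle has
order $10$. So $\tilde D\to D$ is a cyclic cover of degree $10$ with a single
point, of cone angle $18\pi$, over each vertex. In particular, a saddle
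connection on $D$ is closed exactly when its lifts are. The deck transformations
are affine, so our task is to count the $\Aff_\pm(\tilde D)$-orbits of closed
saddle connections on $\tilde D$.

Identify a face of $D$ with a regular pentagon $P$ in the plane, and let
$b_i\in G$ be the half-turn about the midpoint of its $i$th side. Put
$\hat G=G\times\{\pm1\}$. For each $(g,e)\in\hat G$ take a copy of $eP$, and glue
its $i$th side by translation to the $i$th side of the copy labeled $(gb_i,-e)$.
Sending the point $ep$ of the copy $(g,e)$ to $g(p)$ defines a branched cover of
$D$ of degree $120/12=10$. Every component of this cover is a translation
surface, and so has degree at least $10$. The cover is therefore connected, and
it is $\tilde D$.

The group $\hat G$ acts on $\tilde D$ by left multiplication on the labels, with
derivatives $\pm I$. The quotient $\tilde D/G$ is the double pentagon. The
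quotient $Q=\tilde D/\hat G$ is the pentagon $P$ with every side folded at its
midpoint. It is a flat sphere with five cone points of angle $\pi$ and one cone
point $v$ of angle $3\pi$. The singularities of $\tilde D$ are the points over
$v$.

\begin{lemma}\label{lem:descend}
Every affine automorphism of $\tilde D$ descends to $Q$.
\end{lemma}

\begin{proof}
It is enough to show that $\hat G$ is normal in $\Aff_\pm(\tilde D)$. We show
that it contains every automorphism $f$ with derivative $\pm I$. Such an $f$ is
an isometry. It permutes the shortest saddle connections, which are the sides of
the pentagons, and so it permutes the pentagons. After composing with an element
of $\hat G$, we may assume that it preserves one of them. A pentagon is not
centrally symmetric, so $f$ is then the identity.
\end{proof}

\subsection{The golden L}\label{sect:L}

Let $\phi=(1+\sqrt5)/2$, and let $L$ be the polygon with consecutive vertices
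\[
v=(1,1),\quad w_1=(1,\phi),\quad w_2=(0,\phi),\quad w_3=(0,0),\quad
w_4=(\phi,0),\quad w_5=(\phi,1).
\]
Unfolding the billiard table $L$ gives the translation surface known as the
golden L, tiled by four copies of $L$. A linear map carries the double pentagon
to this surface; see \cite[\S2.1]{DL} or \cite[Figure 4]{McM}. Dividing both
surfaces by their involutions with derivative $-I$, we see that $Q$ is affinely
equivalent to the \emph{double} of $L$: a front copy and a back copy of $L$,
glued along their boundaries. Our problem is invariant under affine equivalence,
so from now on $Q$ is this double.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.7]
\draw (0,0)--(1.618,0)--(1.618,1)--(1,1)--(1,1.618)--(0,1.618)--cycle;
\draw[dashed] (0,1)--(1,1);
\draw[very thick] (1,1)--(1.618,1);
\node[left] at (0,1.618) {$w_2$};
\node[right] at (1,1.618) {$w_1$};
\node[left] at (0,0) {$w_3$};
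\node[right] at (1.618,0) {$w_4$};
\node[right] at (1.618,1) {$w_5$};
\node[below] at (1,1) {$v$};
\node[above] at (0.5,1) {$\ell$};
\node[above] at (1.33,1) {$s$};
\fill (1,1) circle (0.025);
\end{tikzpicture}
\caption{The front of $Q$. The loop $\ell$ returns to $v$ along the back.}
\label{fig:L}
\end{figure}

By a saddle connection of $Q$ we mean a geodesic from $v$ to a cone point, with
no cone point in its interior. Its preimage in $\tilde D$ is a union of saddle
connections, which we call its \emph{lifts}. The group $\hat G$ permutes these
lifts transitively, and every saddle connection of $\tilde D$ is such a lift.

There are two horizontal saddle connections on $Q$: a loop $\ell$, and the side
$s=vw_5$ (Figure~\ref{fig:L}). They cut $Q$ into two cylinders, each with one end
folded shut. The upper cylinder has circumference $2$ and height $1/\phi$, and is
folded along $w_1w_2$. The lower one has circumference $2\phi$ and height $1$,
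and is folded along $w_3w_4$.

Let $\Gamma$ be the group of affine automorphisms of $Q$, of either orientation.
Their derivatives are defined up to sign. We need three elements of $\Gamma$.
\begin{itemize}
\item The reflection $j$ exchanges the front and the back.
\item The reflection $\omega$ acts on the front and on the back by the diagonal
symmetry of $L$.
\item The map $t$ fixes $\ell$ and $s$ pointwise and shears both cylinders by
$\left(\begin{smallmatrix}1&\phi\\0&1\end{smallmatrix}\right)$. It turns each
folded end through half of its circumference, and so it is well defined. It is
the product of half twists, in the same sense, about $w_1w_2$ and $w_3w_4$.
\end{itemize}

The next lemma is part of Veech's description of the double pentagon
\cite{Veech}. The reduction in its proof is that of Rosen \cite{Rosen}.

\begin{lemma}\label{lem:veech}
Every saddle connection of $Q$ is $f(\ell)$ or $f(s)$ for some $f\in\Gamma$. The
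stabilizer of $\ell$ in $\Gamma$ is $\langle t,j\rangle$.
\end{lemma}

\begin{proof}
Only finitely many saddle connections are shorter than a given length, so each
$\Gamma$-orbit has a shortest member. Using $j$ and $\omega$, we may assume that
its vector $\pm(u_1,u_2)$ satisfies $u_1\ge u_2\ge0$. If $u_2>0$, a power of $t$
replaces $u_1$ by a number of absolute value at most $\phi u_2/2<u_1$, which is
impossible. So the shortest member is horizontal.

Suppose that $f(\ell)=\ell$. Composing with $j$ if necessary, we may assume that
$f$ preserves orientation. It preserves the upper cylinder, since the two sides
of $\ell$ contain different numbers of cone points. It also preserves area and
the length of $\ell$, so on that cylinder it is a shear fixing $\ell$ pointwise.
It permutes $w_1$ and $w_2$, so it turns the folded end through a multiple of
half its circumference. Hence $f$ agrees with a power of $t$ on an open set, and
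therefore everywhere.
\end{proof}

\subsection{Monodromy}\label{sect:monodromy}

Let $Q^*$ be $Q$ with its six cone points removed. Choose a base point on the
side $vw_1$, close to $v$. For $1\le i\le5$, let $\gamma_i$ be the loop that
crosses the front to the side $w_iw_{i+1}$ and returns along the back, where
$w_6=v$. Thus $\gamma_5$ is a small loop around $v$. Write
$\gamma_i=\delta_1\cdots\delta_i$. Then $\delta_i$ runs along the back to $w_i$,
circles it and returns, and $\delta_1,\dots,\delta_5$ are standard free
generators of $\pi_1(Q^*)$. We identify a homomorphism
$\rho:\pi_1(Q^*)\to G$ with the quintuple $(\rho(\delta_1),\dots,\rho(\delta_5))$.

Let $(\rho_0,\varepsilon):\pi_1(Q^*)\to G\times\{\pm1\}$ be the monodromy of
$\tilde D\to Q$. The monodromy of $\delta_i$ is conjugate to some $(b_k,-1)$, so
$\rho_0(\delta_i)$ is an involution and $\varepsilon(\delta_i)=-1$. The monodromy
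$(\rho_0(\gamma_5),-1)$ of $\gamma_5$ has order $18\pi/3\pi=6$. As $G$ has no
element of order $6$, the order of $\rho_0(\gamma_5)$ is $3$. Thus
$\rho_0\in X$.

An element $f\in\Gamma$ fixes $v$ and permutes the $w_i$. So it preserves
$\varepsilon$, and it acts on $X/\Aut(G)$ by $\rho\mapsto\rho\circ f_*$. The
inner automorphisms that come from moving the base point are invisible here.

\begin{lemma}\label{lem:moves}
The maps $t$, $j$, $\omega$ and $\omega t\omega$ act on $X/\Aut(G)$ as
$A^{\pm1}$, $J$, $W$ and $B^{\mp1}$.
\end{lemma}

\begin{proof}
By Artin's formula \cite[Chapter 1]{Birman}, a half twist about $w_iw_{i+1}$ acts
as $\sigma_i^{\pm1}$, where the sign depends only on the sense of the twist. The
reflection $j$ reverses each $\gamma_i$. The reflection $\omega$ takes $\delta_i$
to $\delta_{6-i}^{-1}$, once the base point is moved into the back face. Finally,
$WAW=B^{-1}$.
\end{proof}

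Call a quintuple in $X$ \emph{closed} if
$a_1a_2\in\langle a_1a_2a_3a_4a_5\rangle$. This property is preserved by $A$, $J$
and $\Aut(G)$.

\begin{proposition}\label{prop:dictionary}
The unfolding-symmetry classes of closed saddle connections on $D$ are in
bijection with the $\langle A,J\rangle$-orbits of closed quintuples in the orbit
$\rho_0\Gamma\subset X/\Aut(G)$.
\end{proposition}

\begin{proof}
We first decide which saddle connections of $\tilde D$ are closed. Let
$f\in\Gamma$, let $(a_1,\dots,a_5)=\rho_0\circ f_*$, and let $c=a_1\cdots a_5$.
The lifts of $f(\ell)$ and $f(s)$ are the lifts of $\ell$ and $s$ to the cover
with monodromy $(\rho_0\circ f_*,\varepsilon)$. In that cover, the points over $v$
correspond to the cosets of
\[
K=\langle(c,-1)\rangle=\langle c\rangle\times\{\pm1\}.
\]
Cut off the two ends of $\ell$ near $v$, and join the new endpoints to the base
point along $\gamma_5$. This gives the loop $\gamma_2$. So the lifts of $\ell$ are
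closed if and only if the monodromy of $\gamma_2$ lies in $K$, that is, if and
only if $a_1a_2\in\langle c\rangle$. A lift of $s$ runs over $s$ to $w_5$ and
back, and the same procedure gives $\gamma_4$. Since
$a_1a_2a_3a_4=ca_5\notin\langle c\rangle$, it is never closed. By
Lemma~\ref{lem:veech}, the closed saddle connections of $\tilde D$ are exactly the
lifts of the loops $f(\ell)$ for which $\rho_0\circ f_*$ is closed.

An element of $\Gamma$ lifts to $\tilde D$ if and only if it preserves the kernel
of $(\rho_0,\varepsilon)$. This is the same as preserving $\ker\rho_0$, because
$\varepsilon$ is invariant and $\ker\rho_0$ is the preimage of the center of
$\hat G$. So the elements that lift form the stabilizer $\Gamma_0$ of $\rho_0$ in
$X/\Aut(G)$, and $\Aff_\pm(\tilde D)/\hat G=\Gamma_0$ by
Lemma~\ref{lem:descend}. Therefore lifts of $f(\ell)$ and $f'(\ell)$ lie in the
same $\Aff_\pm(\tilde D)$-orbit if and only if
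$f'\in\Gamma_0f\langle t,j\rangle$. By Lemma~\ref{lem:moves}, this says that
$\rho_0\circ f_*$ and $\rho_0\circ f'_*$ lie in the same
$\langle A,J\rangle$-orbit.
\end{proof}

\section{Involutions as chords of a hexagon}\label{sect:hexagon}

In this section, we set up notation in which products and conjugates of
involutions can be read off by eye. Permutations are composed from right to left.

\subsection{Chords and colors}

The group $G\cong PSL(2,5)$ acts doubly transitively on six points, namely the
axes through opposite faces of $D$. The point stabilizers are its six dihedral
subgroups of order $10$. Each involution fixes exactly two points, and this
identifies the $15$ involutions with the $15$ pairs of points. We call these
pairs \emph{chords}, and say that two chords \emph{touch} if they have a common
endpoint.

Give two chords the same \emph{color} if they commute. There are five colors,
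one for each Klein four-group in $G$, and each consists of three pairwise
disjoint chords. We have the following rules.
\begin{itemize}
\item An involution fixes its own endpoints and swaps the endpoints of each of
the other two chords of its color.
\item The conjugate $pqp$ is the image of the chord $q$ under $p$.
\item For $p\ne q$, the order $|pq|$ is $5$ if $p$ and $q$ touch, $2$ if they have
the same color, and $3$ otherwise.
\end{itemize}

The chords of two colors together form a hexagon. Number its vertices cyclically
by $\bZ/6$, and write $01$ for the chord $\{0,1\}$, and so on. There are six
\emph{sides}, six \emph{short diagonals} and three \emph{diameters}. The short
diagonals form two triangles, so each of the three remaining colors needs a
diameter. Hence the colors are
\begin{equation}\label{eq:colors}
\{01,23,45\},\quad\{12,34,05\},\quad\{03,15,24\},\quad\{14,02,35\},\quad
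\{25,13,04\}.
\end{equation}
For example, the chord $15$ is the permutation $(0\,3)(2\,4)$.

\subsection{Normalizing the product}\label{sect:normalize}

The twelve symmetries of the hexagon permute the colors, so they act on $G$ by
automorphisms. From now on $c$ denotes the rotation $k\mapsto k+2$. It is the
product of the chords $14$ and $03$, so it lies in $G$. The group
$\Aut(G)\cong S_5$ is transitive on the $20$ elements of order $3$. The
stabilizer of $c$ thus has order $6$, and consists of the rotations of the
hexagon. Every quintuple can be moved by an automorphism into
\[
X_c=\{(a_1,\dots,a_5)\in X:\ a_1a_2a_3a_4a_5=c\}.
\]

The move $J$ inverts the product. Let $J'$ be $J$ followed by the reflection
$k\mapsto-k$. Then $J'$ preserves $X_c$, and together with the rotations it
generates a dihedral group $N$ of order $12$. Since $J$ fixes $a_1$ and
conjugates $a_5$ by $c$, the move $J'$ acts on these two chords by
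\begin{equation}\label{eq:mirror}
a_1\mapsto-a_1,\qquad a_5\mapsto-2-a_5.
\end{equation}
So $N$ acts on the pair of chords $(a_1,a_5+1)$ as the symmetry group of the
hexagon. Also $J\sigma_iJ=\sigma_i^{-1}$. Indeed, if $p_i=a_1\cdots a_i$, then
$\sigma_i$ changes $p_i$ to $p_{i-1}p_i^{-1}p_{i+1}$, while $\sigma_i^{-1}$
changes it to $p_{i+1}p_i^{-1}p_{i-1}$.

\subsection{Lines}

For $g\ne1$, let the \emph{line} $\Lambda(g)$ be the set of involutions $p$ such
that $pg$, or equivalently $gp$, is an involution. These are the involutions
other than $g$ that invert $g$. The normalizer of $\langle g\rangle$ is dihedral
of order $2|g|$, so there are $|g|$ of them. By the rules above, $\Lambda(g)$ is
\begin{itemize}
\item a \emph{star}, made of the five chords at the fixed point of $g$, if
$|g|=5$;
\item a \emph{matching}, made of three pairwise disjoint chords, if $|g|=3$;
\item the other two chords with the color of $g$, if $|g|=2$.
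\end{itemize}
A star has a chord in common with every star and with every matching.

From \eqref{eq:colors} we compute
\begin{equation}\label{eq:xc}
\begin{array}{c|ccc}
x&03&01&15\\\hline
xc&(0\,4)(1\,3)&(0\,3\,4)(1\,2\,5)&(0\,4\,3\,5\,1)
\end{array}
\end{equation}
and the other cases follow by rotation. Thus $|xc|$ is $2$, $3$ or $5$ according
as $x$ is a diameter, a side or a short diagonal. For the short diagonal
$x=15+i$, the line $\Lambda(xc)$ is the star at $2+i$.

For a quintuple in $X$, put $m_i=|a_ia_{i+1}|$.

\begin{lemma}\label{lem:basic}
Let $(a_1,\dots,a_5)\in X$.
\begin{enumerate}
\item[(a)] If $m_i>1$, then the powers of $\sigma_i$ carry $(a_i,a_{i+1})$ through
all $m_i$ factorizations of $a_ia_{i+1}$ into two involutions. So a power of $A$
or of $B$ makes $a_i$, or $a_{i+1}$, any chosen chord of $\Lambda(a_ia_{i+1})$.
\item[(b)] If $m_1\ne m_3$, then each $\sigma_1^k\sigma_3^l$ has the same effect on
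the quintuple as some power of $A$. If $m_2\ne m_4$, the same holds for
$\sigma_2^k\sigma_4^l$ and $B$.
\item[(c)] If $a_1a_2a_3$ is an involution and $a_2\ne a_3$, then a power of $B$
makes $a_2=a_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The move $\sigma_i$ preserves $g=a_ia_{i+1}$ and replaces $a_i$ by $a_ig$. So it
has period $m_i$ on the quintuple, which gives (a). Distinct element orders of
$G$ are coprime, so (b) follows from the Chinese remainder theorem. In (c) we
have $a_1\in\Lambda(a_2a_3)$, and $B$ does not change $a_1$, so (a) applies.
\end{proof}

\section{The orbit of the unfolding}\label{sect:orbit}

In this section, we prove Theorem~\ref{thm:transitive}. Call two quintuples
\emph{equivalent}, written $\sim$, if they are related by $A$, $B$, $J$, $W$ and
$\Aut(G)$. We show that every quintuple is equivalent to one that begins with an
equal pair (\S\ref{sect:reduce}), and that all of those are equivalent to one
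another (\S\ref{sect:link}).

\subsection{Quintuples with an equal pair}

Given chords $a$ and $z$, let $[a,z]$ be the set of quintuples $(a,a,x,y,z)$ in
$X_c$. It is nonempty because $xy=cz\ne1$, and it is a single $A$-orbit by
Lemma~\ref{lem:basic}(a). By \eqref{eq:mirror},
\begin{equation}\label{eq:symmetry}
[a,z]\sim[a+i,\,z+i]\sim[i-a,\,i-2-z]\qquad\text{for all }i\in\bZ/6.
\end{equation}
Similarly, the quintuples $(x,a,a,y,z)\in X_c$ with given $x$ and $a$ form a
single $B$-orbit, in which $y$ runs through $\Lambda(xc)$.

\begin{lemma}\label{lem:pair}
Let $a,x,y,z$ be involutions with $xyz=c$.
\begin{enumerate}
\item[(a)] If $|ax|\ne|xc|$, then the sets $[a,w]$ with $w\in\Lambda(xc)$ are all
equivalent.
\item[(b)] If $|ax|\ne|ay|$, then $(x,a,a,y,z)\sim[a,zyz]\sim[xax,y]$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the quintuple $(a,a,x,y,z)$ has $m_2\ne m_4$, so we may apply the powers
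of $\sigma_4$ by Lemma~\ref{lem:basic}(b). In (b), the quintuple $(x,a,a,y,z)$ has
$m_1\ne m_3$, so we may apply $\sigma_1^{\pm1}$. We get
\begin{align*}
(x,a,a,y,z)&\xrightarrow{\ \sigma_1\ }(a,axa,a,y,z)
\xrightarrow{\ B\ }(a,a,x,z,zyz),\\
(x,a,a,y,z)&\xrightarrow{\sigma_1^{-1}}(xax,x,a,y,z)
\xrightarrow{B^{-1}}(xax,xax,x,yzy,y).\qedhere
\end{align*}
\end{proof}

\subsection{Producing an equal pair}\label{sect:reduce}

\begin{proposition}\label{prop:reduce}
Every quintuple in $X$ is equivalent to one with $a_1=a_2$.
\end{proposition}

\begin{proof}
We first produce two equal consecutive entries. Suppose that some equivalence
class contains no quintuple with this property. For every quintuple in the class,
the lines $\Lambda(a_1a_2)$ and $\Lambda(a_3a_4)$ then have no chord in common.
Otherwise a power of $A$ would put $a_3$ in $\Lambda(a_1a_2)$, and
Lemma~\ref{lem:basic}(c) would apply. A star shares a chord with every star and
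every matching. Using $W$ as well, we conclude that throughout the class
\begin{equation}\label{eq:forbidden}
m_1=5\ \Rightarrow\ m_3=2,\qquad\qquad m_4=5\ \Rightarrow\ m_2=2.
\end{equation}

A line $\Lambda(g)$ covers all six points, except that it misses the endpoints of
$g$ when $|g|=2$. So every chord other than $g$ touches some chord of
$\Lambda(g)$. Now $a_1=a_2a_3$ and $a_5=a_3a_4$ cannot both hold, since the
product of the quintuple would then be the involution $a_3$. After applying $W$
if necessary, we have $a_1\ne a_2a_3$, and a power of $B$ makes $a_2$ touch $a_1$.

At this point $m_1=5$, and so $m_3=2$ by \eqref{eq:forbidden}. Hence we may use
$\sigma_1$ and $\sigma_3$ independently. Moreover $a_5\ne a_3a_4$, since otherwise
the product of the quintuple would be $a_1a_2$, of order $5$. Use $\sigma_3$ to
make $a_4$ touch $a_5$, and then $\sigma_1$ to make $a_2$ touch $a_3$. The result
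has $m_2=m_4=5$, contrary to \eqref{eq:forbidden}.

So every class has a quintuple with two equal consecutive entries. Because of
$W$, it remains only to treat $(x,a,a,y,z)\in X_c$. Lemma~\ref{lem:pair}(b)
finishes the proof unless $|ay|=|ax|$ for every $y\in\Lambda(xc)$, so assume this.
Then $a\notin\Lambda(xc)$, since $|ay|$ would otherwise equal $1$ for exactly one
$y$. A chord outside a star or a matching touches some but not all of its chords.
Hence $|xc|=2$, and after a rotation $x=03$ and $\Lambda(xc)=\{04,13\}$.

The chord $25$ has the color of $04$ but not that of $03$, so $a\ne25$. Thus $a$
touches $04$ or $13$, and the common order is $5$. Then $a$ touches each of
$03$, $04$, $13$ and differs from them, so $a$ is $01$ or $34$. Rotating by $3$ and
applying $B$ as needed, we reach
\[
(03,01,01,04,13)\xrightarrow{\ A\ }(01,02,04,03,13).
\]
The first three entries now lie in one star, and Lemma~\ref{lem:basic}(c)
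applies.
\end{proof}

\subsection{Linking the equal pairs}\label{sect:link}

\begin{proposition}\label{prop:link}
The sets $[a,z]$ are all equivalent.
\end{proposition}

\begin{proof}
After a rotation, $a$ is $13$, $03$ or $01$. Apply Lemma~\ref{lem:pair}(a) to
each short diagonal $x$ with $|ax|\ne5$, that is, to each one that equals $a$ or
is disjoint from it. Any two stars share a chord. So all the sets $[a,z]$ with $z$
in one of the resulting stars $\Lambda(xc)$ lie in a single equivalence class,
which we call $C_a$. Here are the stars and the chords that they miss.
\[
\begin{array}{c|l|l|l}
a&x&\text{centers of the stars}&\text{remaining }z\\\hline
13&04,\ 02,\ 13,\ 24&1,\ 3,\ 4,\ 5&02\\
03&15,\ 24&2,\ 5&01\ (34),\ \ 13\ (04),\ \ 03\ (14)\\
01&35,\ 24&0,\ 5&12\ (34),\ \ 24\ (13),\ \ 23,\ \ 14
\end{array}
\]
A chord in parentheses gives a set equivalent to that of the chord before it, by
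\eqref{eq:symmetry}. This leaves three classes and eight sets to be linked.

Now apply Lemma~\ref{lem:pair}(b) to three pairs of touching chords $x$ and $a$.
In each case we let $y$ run through the three chords of the star $\Lambda(xc)$
that are disjoint from $a$. Since $yz=xc$, the chord $zyz$ is the image of $y$
under $(xc)^{-1}$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c|c}
x&(xc)^{-1}&a&y&[a,zyz]&[xax,y]\\\hline
04&(0\,4\,2\,3\,5)&03&12,\,14,\,15&
\underline{[03,13]},\ [03,12],\ \underline{[03,01]}&
\underline{[01,12]},\ \underline{[01,14]},\ [01,15]\\
15&(0\,1\,5\,3\,4)&01&23,\,24,\,25&
\underline{[01,24]},\ [01,02],\ \underline{[01,23]}&
[13,23],\ [13,24],\ [13,25]\\
15&(0\,1\,5\,3\,4)&13&02,\,24,\,25&
[13,12],\ \underline{[13,02]},\ [13,23]&
[01,02],\ [01,24],\ [01,25]
\end{array}
\]
The six sets in a row are equivalent, because each is equivalent to the
$B$-orbit of $(x,a,a,y,z)$. Every row contains a member of $C_{01}$, namely
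$[01,15]$ or $[01,02]$. The first row contains $[03,12]\subset C_{03}$, and the
second contains $[13,23]\subset C_{13}$. Hence $C_{01}=C_{03}=C_{13}$, and this
class contains the seven underlined sets.

The eighth set is $[03,03]$, and for it we have
\[
(03,03,35,02,03)\xrightarrow{\ B\ }(03,35,23,03,04)
\xrightarrow{A^{-1}}(13,03,13,23,04)\xrightarrow{\ B\ }(13,13,34,04,15).
\]
The last quintuple lies in $[13,15]\subset C_{13}$.
\end{proof}

Propositions~\ref{prop:reduce} and~\ref{prop:link} together prove
Theorem~\ref{thm:transitive}.

\section{Counting the closed saddle connections}\label{sect:count}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:transitive} and Lemma~\ref{lem:moves}, the orbit
$\rho_0\Gamma$ is all of $X/\Aut(G)$. So Proposition~\ref{prop:dictionary} asks for
the number of closed quintuples up to $A$, $J$ and $\Aut(G)$. By
\S\ref{sect:normalize}, this is the number of $N$-orbits on the set of $A$-orbits
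of closed quintuples in $X_c$. The element $a_1a_2\in\{1,c,c^{-1}\}$ is preserved
by $A$ and by $N$, and we treat its three values in turn.

\smallskip
\emph{The case $a_1a_2=1$.} The $A$-orbits are the sets $[a,z]$, and $N$ acts on
$(a,z+1)$ by the symmetries of the hexagon. So we count ordered pairs of chords up
to symmetry. The identity fixes $15$ chords, the half-turn and the six reflections
fix $3$ chords each, and the other four rotations fix none. By Burnside's lemma,
the number of classes is
\[
\frac{15^2+7\cdot3^2}{12}=24.
\]

\smallskip
\emph{The case $a_1a_2=c$.} Here $a_3a_4=a_5$, so $m_1=3$ and $m_3=2$. By
Lemma~\ref{lem:basic}, there is exactly one $A$-orbit for each chord $a_5$. Up to
$N$, this chord is a side, a short diagonal or a diameter. We get $3$ classes.

\smallskip
\emph{The case $a_1a_2=c^{-1}$.} Here $a_3a_4=c^{-1}a_5$, so $m_1=3$ and
$m_3=|a_5c|$. If $a_5$ is a diameter or a short diagonal, then $m_3\ne3$ by
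\eqref{eq:xc}, and there is again exactly one $A$-orbit for each $a_5$. This gives
$2$ classes.

If $a_5$ is a side, then $m_3=3$. The group $N$ is transitive on sides, so fix
$a_5$. There are nine quintuples. They form three $A$-orbits, which $\sigma_1$
permutes cyclically. The stabilizer of $a_5$ in $N$ is generated by one
reflection. This reflection conjugates $\sigma_1$ to $\sigma_1^{-1}$, so it fixes
one of the three $A$-orbits and swaps the other two. This gives $2$ more classes.

\smallskip
Altogether there are $24+3+4=31$ classes.
\end{proof}

\begin{remark}
Theorem~\ref{thm:transitive} also explains the size of the orbit found in
\cite{AAH}. Frobenius's formula and the character table of $A_5$ give
\[
|X_c|=\frac{15^5}{60}\Bigl(1-\frac1{5^4}\Bigr)=12636.
\]
Every quintuple in $X$ is equivalent to $\rho_0$, so its entries generate $G$.
Hence the six rotations act freely on $X_c$, and
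$[\Gamma:\Gamma_0]=|X/\Aut(G)|=12636/6=2106$.
\end{remark}

\end{document}
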